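\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\xto}[1]{\xrightarrow{#1}}
\newcommand{\geom}{\mathrm{geom}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SpAd}{SpAd}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
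\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ker}{Ker}

\title[Unstable Adams operations via a Frattini argument]{Groups of unstable Adams operations\\ via a Frattini argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $p$-local compact group has two kinds of unstable Adams operations: algebraic ones, which are automorphisms of its linking system, and geometric ones, which are self equivalences of its classifying space. Levi and Libman determined how the two groups of operations are related in the weakly connected case. We give a short proof of their theorem, in which a Frattini argument replaces higher limits over the orbit category. It shows in addition that the group of algebraic operations has a normal Sylow $p$-subgroup at every prime. The same lemmas yield their theorem on special operations, apart from a normality assertion, which we prove for invariant collections and show to be false in general.
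\end{abstract}

\maketitle

\section{Introduction}

For a compact connected Lie group $G$, the unstable Adams operations are the self-maps of $BG$ that extend power maps of a maximal torus. They are central to the work of Jackowski, McClure and Oliver on self-maps of classifying spaces \cite{JMO}. Junod, Levi and Libman \cite{JLL} defined and constructed such operations on any $p$-local compact group $\cG=(S,\cF,\cL)$. In that setting there is a group $\Ad(\cG)$ of algebraic operations, a group $\Ad^{\geom}(\cG)$ of homotopy classes of geometric operations, and a realisation homomorphism
\[
\gamma\colon \Ad(\cG)\to\Ad^{\geom}(\cG).
\]
These groups were analysed by Levi and Libman in \cite{LL}. Our purpose is to simplify that analysis.

The statements require a little notation; the definitions are in Sections \ref{sec_recall} and \ref{sec_special}. Let $T$ be the maximal torus of $S$, and call $\cG$ \emph{weakly connected} if $C_S(T)=T$. Conjugation by elements of $T$ gives a subgroup $\Inn_T(\cG)\le\Ad(\cG)$. The centre of $\cF$ is denoted $Z(\cF)$, and $D(\cF)\le\ZZ_p^\times$ is the group of degrees of the normal Adams automorphisms of $S$ that lie in $\cF$. The main theorem is the following.

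\begin{thm}[{Compare \cite[Theorem 1.2]{LL}}]\label{thm_main}
For a weakly connected $p$-local compact group $\cG$ the following hold.
\begin{enumerate}[\rm (i)]
\item $\Ad(\cG)$ has a normal maximal discrete $p$-torus $\Ad(\cG)_0$ and a normal Sylow $p$-subgroup.
\item $\gamma$ is trivial on $\Ad(\cG)_0$ and induces an exact sequence
\[
1\to D(\cF)\to\Ad(\cG)/\Ad(\cG)_0\xto{\ \bar\gamma\ }\Ad^{\geom}(\cG)\to1.
\]
\item $\Ad(\cG)_0=\Inn_T(\cG)\cong T/Z(\cF)$.
\end{enumerate}
\end{thm}

This is slightly stronger than the statement in \cite{LL}, where the Sylow subgroup is shown to be normal only for $p=2$.

The proof in \cite{LL}, which is the only earlier one we know of, first determines the structure of $\Ad^{\geom}(\cG)$ and then lifts it along $\gamma$. It uses the obstruction sequence for $\Out(B\cG)$ and the finiteness of the higher limits of the centre functor \cite[Propositions 7.2 and 5.8]{BLO}, the vanishing theorem of \cite{LL0}, and the results of \cite{JLL} on Adams automorphisms and on the surjectivity of $\gamma$. We use none of these. Instead we restrict operations to the group $\Aut_\cL(T)$, and show by a Frattini argument that only finitely many restrict to the identity (Lemma \ref{lem_K}). Parts (i) and (iii) follow without any homotopy theory. Part (ii) comes from a lemma that makes a self equivalence of $\cL$ preserve inclusions (Lemma \ref{lem_straight}). Its topological input is the basic description of $\Out(B\cG)$ and $[BS,B\cG]$ in \cite{BLO}, on which \cite{LL} also relies.

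The same two lemmas shorten the proof of the other theorem of \cite{LL}. It concerns the group $\SpAd(\cG;\cR)$ of operations that are \emph{special} relative to a collection $\cR$ of centric subgroups, and an extension class $[\cL^\cR]\in H^2(\cL^\cR_{/0},\Phi)$. Let $\Gamma_m(p)$ be the group of $p$-adic units congruent to $1$ modulo $p^m$.

\begin{thm}[{Compare \cite[Theorem 1.5]{LL}}]\label{thm_special}
Let $\cG$ be weakly connected, and let $\cR$ be a collection with finitely many $\cF$-conjugacy classes. Then $[\cL^\cR]$ has finite order $p^m$, and the following hold.
\begin{enumerate}[\rm (i)]
\item The degree $\zeta$ of any element of $\SpAd(\cG;\cR)$ satisfies $\zeta\cdot[\cL^\cR]=[\cL^\cR]$. When $\cR\supseteq\cH^\bullet(\cF^c)$, there is an exact sequence
\[
H^1(\cL^\cR_{/0},\Phi)\to\SpAd(\cG;\cR)/\Inn_T(\cG)\xto{\deg}\Gamma_m(p)\to1.
\]
\item $\SpAd(\cG;\cR)$ has finite index in $\Ad(\cG)$. It has a normal Sylow $p$-subgroup, whose maximal torus is $\Inn_T(\cG)$.
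\item If $\cR$ is $\Ad(\cG)$-invariant, then $\SpAd(\cG;\cR)$ is normal in $\Ad(\cG)$, and the quotient is solvable of derived length at most $3$. For arbitrary $\cR$ the same holds for the normal core of $\SpAd(\cG;\cR)$.
\end{enumerate}
\end{thm}

In one respect this says less than \cite[Theorem 1.5]{LL}, where normality is asserted for every $\cR$. The argument given there uses invariance tacitly, and Proposition \ref{prop_example} shows that the assertion without it is false at every prime. The two collections used in the applications in \cite{LL}, namely $\cH^\bullet(\cF^c)$ and the centric radical subgroups, are both invariant (for the first see \cite[Proposition 1.13]{JLL}).

Several of our arguments have precedents. Studying an automorphism of a linking system by downward induction, using Alperin's fusion theorem, is a standard method in the finite case \cite{AOV,BMO,GL}. The Frattini step is an elementary form, in degree one, of the vanishing of $\Lambda^*(G;M)$ when an element of order $p$ acts trivially on $M$ \cite[Proposition 6.1]{JMO}. Lemma \ref{lem_straight} combines the arguments of \cite[Lemma 1.14]{AOV} and \cite[Proposition 1.14]{JLL}; see also \cite[Section 1]{GoL}. The identification of $\Ker(\gamma)$ follows \cite[Section 4]{LL}, and the idea of regarding $\cL$ as an extension of $\cL_{/0}$ is also due to \cite{LL}. Our contribution is the direct finiteness argument, the observation that Lemma \ref{lem_straight} and one cocycle computation replace most of Sections 6 and 7 and Appendix A of \cite{LL}, and the counterexample.

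Section \ref{sec_recall} lists the definitions and the results we quote. Theorem \ref{thm_main} is proved in Sections \ref{sec_alg} and \ref{sec_geom}, and Theorem \ref{thm_special} in Section \ref{sec_special}. The counterexample occupies Section \ref{sec_example}.

\section{Recollections on $p$-local compact groups}\label{sec_recall}

A \emph{discrete $p$-torus} is a group isomorphic to $(\ZZ/p^\infty)^r$. A group $P$ is \emph{discrete $p$-toral} if it has a normal discrete $p$-torus $P_0$ of $p$-power index. Its \emph{order} is the pair $(r,|P/P_0|)$, where $r$ is the rank of $P_0$. Orders are compared lexicographically, so proper subgroups have smaller order. These groups are closed under subgroups, quotients and extensions, and $P<Q$ implies $P<N_Q(P)$ \cite[Lemmas 1.3 and 1.8]{BLO}. A \emph{Sylow $p$-subgroup} of a group is a discrete $p$-toral subgroup containing a conjugate of every other one. A \emph{maximal discrete $p$-torus} is defined in the same way.

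Fix a $p$-local compact group $\cG=(S,\cF,\cL)$ in the sense of \cite{BLO}. Thus $\cF$ is a saturated fusion system over the discrete $p$-toral group $S$, and $\cL$ is a centric linking system, with the $\cF$-centric subgroups as objects and with projection $\pi\colon\cL\to\cF$. Put $T=S_0$ and $B\cG=|\cL|^\wedge_p$, and let $i\colon BS\to B\cG$ be the canonical map. We abbreviate $\pi(\varphi)(x)$ to $\varphi(x)$. A \emph{collection} is a set $\cR$ of centric subgroups closed under $\cF$-conjugacy, and $\cL^\cR$ is the corresponding full subcategory of $\cL$.

As in \cite[Proposition 1.5]{JLL}, we fix injections $N_S(P,Q)\to\cL(P,Q)$, written $g\mapsto\wh g$, such that $\pi(\wh g)$ is conjugation by $g$ and $\wh g\circ\wh h=\wh{gh}$. The \emph{inclusions} are the morphisms $\iota_P^Q=\wh1$. Two of the axioms of a linking system will be used throughout.
\begin{itemize}
\item[(A)] $\pi\colon\cL(P,Q)\to\Hom_\cF(P,Q)$ is the orbit map of the free right action of $\wh{Z(P)}$.
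\item[(C)] $\varphi\circ\wh g=\wh{\varphi(g)}\circ\varphi$ for $\varphi\in\cL(P,Q)$ and $g\in P$.
\end{itemize}

We quote the following general facts.
\begin{itemize}
\item[(F1)] (Saturation axioms.) If $P$ is centric and fully normalised, then $\Out_\cF(P)$ is finite, with Sylow $p$-subgroup $N_S(P)/P$. If moreover $P\le R\le N_S(P)$, then every element of $\Aut_\cF(P)$ that normalises $\Aut_R(P)$ extends to a morphism $R\to S$ in $\cF$.

\item[(F2)] \cite[Theorem 3.6 and Lemma 2.5]{BLO}. Every morphism of $\cF$ is a composite of restrictions of $\cF$-automorphisms of fully normalised centric radical subgroups. The sets $\Inn(Q)\backslash\Hom_\cF(P,Q)$ are finite.

\item[(F3)] \cite[Lemma 1.7 and Corollary 1.8]{JLL}. Every morphism of $\cL$ is a monomorphism and an epimorphism. Let $\varphi\in\cL(P,Q)$, and let $P'\le P$ and $Q'\le Q$ be centric with $\varphi(P')\le Q'$. Then $\varphi$ has a unique \emph{restriction} $\varphi'\in\cL(P',Q')$, defined by $\iota_{Q'}^Q\circ\varphi'=\varphi\circ\iota_{P'}^P$. It is an isomorphism if $\varphi(P')=Q'$.

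\item[(F4)] \cite[Section 3]{BLO}, \cite[Proposition 1.12]{JLL}. The collection $\cH=\cH^\bullet(\cF^c)$ has finitely many $S$-conjugacy classes and contains all centric radical subgroups, in particular $S$. There is a functor $(-)^\bullet\colon\cL\to\cL^\cH$ such that $P\le P^\bullet$, each $\varphi$ is a restriction of $\varphi^\bullet$, and $(\wh g)^\bullet=\wh g$.

\item[(F5)] \cite[Theorems 7.1 and 6.3(a)]{BLO}. Call a self equivalence $\Theta$ of $\cL^\cR$ \emph{isotypical} if $\Theta(\wh P)=\wh{\Theta(P)}$ for all $P\in\cR$. Realisation is a bijection from the natural isomorphism classes of isotypical self equivalences of $\cL$ to the homotopy classes of self equivalences of $B\cG$. For $\psi,\chi\in\Aut(S)$, one has $i\circ B\psi\simeq i\circ B\chi$ if and only if $\psi\chi^{-1}\in\Aut_\cF(S)$.
\end{itemize}

An automorphism $\psi$ of $S$ is \emph{fusion preserving} if $\psi\cF\psi^{-1}=\cF$. A functor $\Psi\colon\cL\to\cL$ \emph{covers} such a $\psi$ if
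\[
\Psi(P)=\psi(P),\qquad \pi(\Psi(\varphi))=\psi\circ\pi(\varphi)\circ\psi^{-1},\qquad \Psi(\wh g)=\wh{\psi(g)}
\]
for all objects $P,Q$, all $\varphi\in\cL(P,Q)$ and all $g\in N_S(P,Q)$. Such a functor determines $\psi$, commutes with restriction, and is invertible by (A). These functors form a group, which we denote $\Aut(\cG)$.

Each $\alpha\in\Aut_\cL(S)$ gives an element $c_\alpha\in\Aut(\cG)$ covering $\pi(\alpha)$, namely $c_\alpha(\varphi)=\alpha_Q\circ\varphi\circ\alpha_P^{-1}$, where $\alpha_P\colon P\to\alpha(P)$ is the restriction of $\alpha$. It is naturally isomorphic to the identity. Since $\Psi c_\alpha\Psi^{-1}=c_{\Psi(\alpha)}$, the subgroup $\Inn_T(\cG)=\{c_{\wh t}: t\in T\}$ is normal in $\Aut(\cG)$.

\begin{defn}[\cite{JLL,LL}]
A \emph{normal Adams automorphism} of $S$ of degree $\zeta\in\ZZ_p^\times$ is an automorphism that acts as $t\mapsto t^\zeta$ on $T$ and trivially on $S/T$. These form a group $\Ad(S)$.
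\begin{itemize}
\item $\Ad(\cG)$ is the group of all $\Psi\in\Aut(\cG)$ that cover an element of $\Ad(S)$. The kernel of the degree map $\deg\colon\Ad(\cG)\to\ZZ_p^\times$ is denoted $\Ad^1(\cG)$.
\item $\Ad^{\geom}(\cG)$ is the group of homotopy classes of self equivalences $f$ of $B\cG$ such that $f\circ i\simeq i\circ B\psi$ for some $\psi\in\Ad(S)$. The map $\gamma$ sends $\Psi$ to the class of $|\Psi|^\wedge_p$.
\item $D(\cF)=\deg(\Ad(S)\cap\Aut_\cF(S))$, and $Z(\cF)$ is the group of elements of $Z(S)$ fixed by all morphisms of $\cF$ between centric subgroups.
\end{itemize}
\end{defn}

From now on $\cG$ is weakly connected. Then $T$ is an object of $\cL$, and by (A) and (F1) the group $\Aut_\cL(T)$ is an extension of the finite group $W=\Aut_\cF(T)$ by $T$.

\section{Algebraic unstable Adams operations}\label{sec_alg}

This section proves parts (i) and (iii) of Theorem \ref{thm_main}. The key step is the following lemma.

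\begin{lem}\label{lem_K}
The group $K$ of all $\Psi\in\Ad(\cG)$ that act trivially on $\Aut_\cL(T)$ is a finite abelian $p$-group.
\end{lem}

\begin{proof}
Since $S$ embeds in $\Aut_\cL(T)$, each $\Psi\in K$ covers $\id_S$. So $\Psi$ fixes all objects and all morphisms $\wh g$, and $\pi\circ\Psi=\pi$. By (A), whether $\Psi$ fixes a morphism depends only on the image of that morphism in $\cF$. By (F3), $\Psi$ fixes a morphism if and only if it fixes any one of its restrictions.

Let $\cP$ be a set of representatives for the $S$-conjugacy classes of fully normalised members of $\cH$. For $P\in\cP$ and $\alpha\in\Aut_\cL(P)$, write
\[
\Psi(\alpha)=\wh{z_P(\alpha)}\circ\alpha,\qquad z_P(\alpha)\in Z(P).
\]
By (C), $z_P$ is a $1$-cocycle. It is trivial on $\wh{N_S(P)}$, so we may view it as a cocycle on $\Aut_\cL(P)/\wh P=\Out_\cF(P)$ that is trivial on $N_S(P)/P$. It depends multiplicatively on $\Psi$, and we obtain a homomorphism
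\[
K\to\prod_{P\in\cP}\Map\bigl(\Out_\cF(P),\,Z(P)/Z(P)_0\bigr).
\]
The target is a finite abelian $p$-group, so it suffices to prove that this map is injective.

Let $\Psi$ be in the kernel, so that each $z_P$ takes values in $Z(P)_0$. By (F2) and the first paragraph, the following holds for every centric $R$.
\begin{itemize}
\item[$(*)$] If $z_Q=1$ for all $Q\in\cP$ of order at least that of $R$, then $\Psi$ fixes every morphism with source $R$.
\end{itemize}
Thus if $\Psi$ is not the identity, we can choose $P\in\cP$ of maximal order with $z_P\ne1$. Then $T\not\le P$, since otherwise every automorphism of $P$ in $\cL$ would restrict to one of $T$ and so be fixed.

Let $R$ be the centraliser of $Z(P)_0$ in $N_S(P)$. As $Z(P)_0\le T$, the group $PT$ centralises $Z(P)_0$, and therefore
\[
R\ge N_{PT}(P)>P.
\]
Let $C$ be the kernel of the action of $G=\Out_\cF(P)$ on $Z(P)_0$. By (F1), $R/P$ is a Sylow $p$-subgroup of $C$, and the Frattini argument gives
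\[
G=C\cdot N_G(R/P).
\]
On $C$ the cocycle $z_P$ is a homomorphism to a $p$-group. It is trivial on the Sylow subgroup $R/P$, hence on $C$. By (F1), an element of $N_G(R/P)$ is represented by the restriction of a morphism with source $R$. That morphism is fixed by $\Psi$, by $(*)$ and the maximality of $P$. So $z_P$ is trivial on both factors, hence on $G$. This contradicts the choice of $P$.
\end{proof}

\begin{prop}\label{prop_finite}
The group $\Ad^1(\cG)/\Inn_T(\cG)$ is a finite $p$-group, and $\Ad(\cG)$ is solvable of derived length at most $3$.
\end{prop}

\begin{proof}
An operation $\Psi$ of degree $1$ acts on $\Aut_\cL(T)$, trivially on the subgroup $T$ and on the quotient $W$. So $\alpha\mapsto\Psi(\alpha)\circ\alpha^{-1}$ defines a cocycle in $Z^1(W,T)$. This gives a homomorphism $\Ad^1(\cG)\to Z^1(W,T)$ with kernel $K$, which maps $\Inn_T(\cG)$ onto the coboundaries. Hence there is an exact sequence
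\[
K\to\Ad^1(\cG)/\Inn_T(\cG)\to H^1(W,T).
\]
The group $H^1(W,T)$ is a subquotient of a finite power of $T$ and is annihilated by $|W|$, so it is a finite $p$-group. Lemma \ref{lem_K} now gives the first claim. The second holds because the series $1\le K\le\Ad^1(\cG)\le\Ad(\cG)$ has abelian factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}(i) and (iii)]
If $c_{\wh t}$ is the identity, then $t\in Z(S)$. For $t\in Z(S)\le T$, axiom (C) shows that $c_{\wh t}(\varphi)=\varphi$ exactly when $\varphi(t)=t$. Thus $\Inn_T(\cG)\cong T/Z(\cF)$, which is a discrete $p$-torus.

The elements of $p$-power order in $\ZZ_p^\times$ form the group $\{1\}$ if $p$ is odd, and $\{\pm1\}$ if $p=2$. Let $U$ be its preimage in $\Ad(\cG)$ under the degree map. Then $U$ is normal, and it contains every element of $p$-power order, hence every discrete $p$-toral subgroup. By Proposition \ref{prop_finite}, $U/\Inn_T(\cG)$ is a finite $p$-group. So $U$ is a normal Sylow $p$-subgroup, and $U_0=\Inn_T(\cG)$ contains every discrete $p$-torus in $\Ad(\cG)$.
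\end{proof}

\section{Geometric unstable Adams operations}\label{sec_geom}

To pass from (F5) to the group $\Aut(\cG)$ we need one lemma. For Theorem \ref{thm_main} the case $\cL^\cR=\cL$ is enough; the general case serves in the next section. We write $\Psi|_\cR\colon\cL^\cR\to\cL$ for the restriction of a functor $\Psi$.

\begin{lem}\label{lem_straight}
Let $\cR$ be a collection containing $\cH$.
\begin{enumerate}[\rm (a)]
\item If $\Psi,\Psi'\in\Aut(\cG)$ and $\eta\colon\Psi|_\cR\to\Psi'|_\cR$ is a natural isomorphism, then $\Psi'=c_{\eta_S}\circ\Psi$.
\item For every isotypical self equivalence $\Theta$ of $\cL^\cR$ there is a unique $\Theta^\natural\in\Aut(\cG)$ that admits a natural isomorphism $\eta\colon\Theta\to\Theta^\natural|_\cR$ with $\eta_S=\id_S$. Moreover $(\Theta_1\Theta_2)^\natural=\Theta_1^\natural\Theta_2^\natural$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Naturality at $\iota_P^S$ says that $\eta_P$ is a restriction of $\eta_S$. Hence $\Psi'$ and $c_{\eta_S}\circ\Psi$ agree on $\cL^\cR$, and in particular they cover the same automorphism of $S$. They agree on $\cL$, because by (F4) every morphism is a restriction of one in $\cL^\cR$.

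(b) We have $\Theta(S)=S$, since $S$ is the only object that receives a morphism from every object. Define $\psi\in\Aut(S)$ by $\Theta(\wh s)=\wh{\psi(s)}$ in $\Aut_\cL(S)$. Using (F3), factor $\Theta(\iota_P^S)$ as an isomorphism $\eta_P\colon\Theta(P)\to P'$ followed by $\iota_{P'}^S$. Then $\eta_S=\id_S$, and
\[
\Psi(P)=P',\qquad\Psi(\varphi)=\eta_Q\circ\Theta(\varphi)\circ\eta_P^{-1}\qquad(\varphi\in\cL^\cR(P,Q))
\]
defines a self equivalence of $\cL^\cR$ with $\Psi(\iota_P^S)=\iota_{P'}^S$. It is isotypical by (C).

Applying $\Psi$ to $\iota_Q^S\circ\wh g=\wh g\circ\iota_P^S$ gives $\Psi(\wh g)=\wh{\psi(g)}$ for all $g\in N_S(P,Q)$. Since $\Psi$ is isotypical, it follows that $P'=\psi(P)$. Applying $\Psi$ to (C), and cancelling the epimorphism $\Psi(\varphi)$, gives $\pi(\Psi(\varphi))=\psi\circ\pi(\varphi)\circ\psi^{-1}$. As $\Psi$ is full, we get
\[
\Hom_\cF(\psi(P),S)=\psi\circ\Hom_\cF(P,S)\circ\psi^{-1}\qquad(P\in\cR).
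\]
So $\psi(\cR)$ is closed under $\cF$-conjugacy, and it equals $\cR$ because $\Psi$ is essentially surjective. By (F2), $\psi$ is fusion preserving.

For an arbitrary $\varphi\in\cL(P,Q)$, let $\Theta^\natural(\varphi)\colon\psi(P)\to\psi(Q)$ be the restriction of $\Psi(\varphi^\bullet)$. By (F3) and (F4) this defines a functor covering $\psi$. It extends $\Psi$, because $\Psi$ commutes with restriction. Uniqueness follows from (a). Composing the natural isomorphisms for $\Theta_1$ and $\Theta_2$, and using uniqueness, gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}(ii)]
Let $f$ be a self equivalence of $B\cG$ with $f\circ i\simeq i\circ B\psi$, where $\psi\in\Ad(S)$. By (F5) and Lemma \ref{lem_straight}(b), $f\simeq|\Psi|^\wedge_p$ for some $\Psi\in\Aut(\cG)$. If $\Psi$ covers $\chi$, then $i\circ B\chi\simeq i\circ B\psi$. By (F5), $\psi=\pi(\alpha)\circ\chi$ for some $\alpha\in\Aut_\cL(S)$. Then $c_\alpha\circ\Psi$ covers $\psi$, so it lies in $\Ad(\cG)$, and its realisation is homotopic to $f$. Thus $\gamma$ is onto.

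By (F5) and Lemma \ref{lem_straight}(a),
\[
\Ker(\gamma)=\{c_\alpha:\alpha\in\Aut_\cL(S),\ \pi(\alpha)\in\Ad(S)\}.
\]
This group contains $\Inn_T(\cG)=\Ad(\cG)_0$, and the degree maps it onto $D(\cF)$. If $c_\alpha$ has degree $1$, then by (A) the restriction of $\alpha$ to $T$ is $\wh t$ for some $t\in T$, and so $\alpha=\wh t$ by (F3). Therefore $\Ker(\gamma)/\Ad(\cG)_0\cong D(\cF)$.
\end{proof}

\section{Special Adams operations}\label{sec_special}

We turn to Theorem \ref{thm_special}. Fix a collection $\cR$ with finitely many $\cF$-conjugacy classes.

\begin{defn}[{\cite[Section 7]{LL}}]\label{def_special}
An operation $\Psi\in\Ad(\cG)$ is \emph{special relative to $\cR$} if there are elements $\tau_P\in T$ for $P\in\cR$, and $\tau_\varphi\in Q_0$ for $\varphi\in\cL^\cR(P,Q)$, such that
\[
\Psi(P)=\tau_PP\tau_P^{-1}\qquad\text{and}\qquad
\Psi(\varphi)=\wh{\tau_Q}\circ\wh{\tau_\varphi}\circ\varphi\circ\wh{\tau_P}^{-1}.
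\]
The set of these operations is $\SpAd(\cG;\cR)$. It contains $\Inn_T(\cG)$: for $c_{\wh t}$ take $\tau_P=t$ and $\tau_\varphi=1$.
\end{defn}

Let $\cC=\cL^\cR_{/0}$ be the quotient category of $\cL^\cR$ with morphism sets $\wh{Q_0}\backslash\cL(P,Q)$; the action here is free by (F3). Let $\Phi$ be the functor $P\mapsto P_0$ from $\cC$ to $\ZZ_p$-modules, and write $a_*=\Phi(a)$. The groups $H^*(\cC,\Phi)$ are computed by the usual cochains on strings of composable morphisms, which we write multiplicatively. In particular $(du)(b,a)=u(b)\cdot b_*(u(a))\cdot u(ba)^{-1}$ for a $1$-cochain $u$.

Choose a lift $\sigma(a)$ in $\cL^\cR$ of each morphism $a$ of $\cC$. By definition, $[\cL^\cR]$ is the class of the $2$-cocycle $z$ given by
\[
\sigma(b)\circ\sigma(a)=\wh{z(b,a)}\circ\sigma(ba).
\]
By (A), (C) and (F2), the morphism sets of $\cC$ are finite. So $\cC$ is equivalent to a finite category, whose cochain groups are $p$-torsion. Hence $[\cL^\cR]$ has order $p^m$ for some $m\ge0$, and a unit $\zeta$ fixes $[\cL^\cR]$ if and only if $\zeta\in\Gamma_m(p)$.

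For $\zeta\in\ZZ_p^\times$, let $E_\zeta$ be the set of functors $\Theta\colon\cL^\cR\to\cL^\cR$ that induce the identity on $\cC$ and act as the $\zeta$-th power map on each subgroup $\wh{P_0}\le\Aut_\cL(P)$.

\begin{lem}\label{lem_cocycle}
The set $E_\zeta$ is non-empty if and only if $\zeta\in\Gamma_m(p)$. Its elements are isotypical automorphisms of $\cL^\cR$, and $E_1\cong Z^1(\cC,\Phi)$ as groups.
\end{lem}

\begin{proof}
This is the classical computation for group extensions; compare \cite{Hoff}. Every element of $E_\zeta$ has the form
\[
\Theta_u\colon\ \wh t\circ\sigma(a)\longmapsto\wh{t^\zeta}\circ\wh{u(a)}\circ\sigma(a)\qquad(a\in\cC(P,Q),\ t\in Q_0)
\]
for a unique $1$-cochain $u$. For an arbitrary $u$, axiom (C) shows that $\Theta_u$ respects composition if and only if
\[
z(b,a)^\zeta\cdot u(ba)=u(b)\cdot b_*(u(a))\cdot z(b,a)
\]
for all composable $a$ and $b$, that is, if and only if $du=z^{\zeta-1}$. In that case $\Theta_u$ is a homomorphism on each $\Aut_\cL(P)$, so it preserves identities and lies in $E_\zeta$. This proves the first claim. The functor $\Theta_u$ permutes each fibre of $\cL^\cR\to\cC$, and $\wh P$ is a union of fibres, so $\Theta_u$ is an isotypical automorphism. Finally, $\Theta_u\Theta_v=\Theta_{uv}$ when $\zeta=1$.
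\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_special}]
We begin with (iii). Let $A\le\Ad(\cG)$ be the stabiliser of $\cR$; it acts on $\cC$. Call two elements of $A$ equivalent if the automorphisms they induce on $\cC$ are related by a natural isomorphism all of whose components come from elements of $T$. This equivalence relation respects composition on both sides, since operations send each $\wh t$ with $t\in T$ to a morphism of the same form. So the class of the identity is a normal subgroup of $A$. That class is $\SpAd(\cG;\cR)$, by Definition \ref{def_special} and because a special operation preserves each $T$-conjugacy class in $\cR$. If $\cR$ is invariant, then $A=\Ad(\cG)$. By Proposition \ref{prop_finite}, every quotient of $\Ad(\cG)$ has derived length at most $3$.

(i) Let $\Psi$ be special of degree $\zeta$. Since $T$ is abelian, the functor
\begin{equation}\label{eq_theta}
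\Theta(\varphi)=\wh{\tau_Q}^{-1}\circ\Psi(\varphi)\circ\wh{\tau_P}=\wh{\tau_\varphi}\circ\varphi
\end{equation}
lies in $E_\zeta$. By Lemma \ref{lem_cocycle}, $\zeta$ lies in $\Gamma_m(p)$, and so it fixes $[\cL^\cR]$.

Now assume $\cR\supseteq\cH$, and apply Lemma \ref{lem_straight}(b) to any $\Theta\in E_\zeta$. On $\wh S$ the functors $\Theta^\natural$ and $\Theta$ agree, so $\Theta^\natural$ is an Adams operation of degree $\zeta$. As $\Theta$ induces the identity on $\cC$, we have $\Theta(\varphi)=\wh{\tau_\varphi}\circ\varphi$ with $\tau_\varphi\in Q_0$. In particular $\Theta(\iota_P^S)=\wh{\tau_P}\circ\iota_P^S$ for some $\tau_P\in T$, and naturality at $\iota_P^S$ gives $\eta_P=\wh{\tau_P}$. Hence $\Theta^\natural$ is special. By Lemma \ref{lem_cocycle}, the degree maps $\SpAd(\cG;\cR)$ onto $\Gamma_m(p)$.

If $\Psi$ and $\Theta$ are as in \eqref{eq_theta}, then $\Psi=c_{\wh{\tau_S}}\circ\Theta^\natural$ by Lemma \ref{lem_straight}(a). So the homomorphism
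\[
Z^1(\cC,\Phi)\cong E_1\xto{\ \natural\ }\SpAd(\cG;\cR)/\Inn_T(\cG)
\]
has as its image the kernel of the degree map. If $u$ is a coboundary, then there are $t_P\in P_0$ with $\Theta_u(\varphi)=\wh{t_Q}\circ\varphi\circ\wh{t_P}^{-1}$, and Lemma \ref{lem_straight}(a) gives $\Theta_u^\natural=c_{\wh{t_S}}$. The homomorphism therefore factors through $H^1(\cC,\Phi)$.

(ii) The group $\SpAd(\cG;\cR)$ contains $\Inn_T(\cG)$ and $\SpAd(\cG;\cR\cup\cH)$. By (i) for $\cR\cup\cH$, its degrees include some $\Gamma_n(p)$. Its index is thus at most
\[
|\Ad^1(\cG)/\Inn_T(\cG)|\cdot|\ZZ_p^\times/\Gamma_n(p)|,
\]
which is finite by Proposition \ref{prop_finite}. Its intersection with the normal Sylow $p$-subgroup of $\Ad(\cG)$ is a normal Sylow $p$-subgroup, with maximal torus $\Inn_T(\cG)$.
\end{proof}

\section{Not all groups of special operations are normal}\label{sec_example}

Finally we show that the invariance hypothesis in Theorem \ref{thm_special}(iii) cannot be omitted.

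\begin{prop}\label{prop_example}
For every prime $p$ there are a weakly connected $p$-local compact group $\cG$ and a collection $\cR$, consisting of one conjugacy class, such that $\SpAd(\cG;\cR)$ is not normal in $\Ad(\cG)$.
\end{prop}

\begin{proof}
Let $V$ be elementary abelian of order $p^3$. Put $M=\ZZ/p^\infty$, with trivial action, and $M[V]=M\otimes\ZZ[V]$. Define the $V$-module $T$ by the sequence
\[
0\to T\to\bigoplus_{v\in V}M[V]\xto{\ \partial\ }M[V]\to M\to0,\qquad\partial\bigl((x_v)\bigr)=\sum_{v}(v-1)x_v,
\]
where the last map is the augmentation. It is obtained by tensoring with $M$ an exact sequence of finitely generated free abelian groups. So it is exact, and $T$ is a discrete $p$-torus. We note three properties of $T$.
\begin{itemize}
\item $V$ acts faithfully, since $T$ contains the summand indexed by $v=1$.
\item $Z=T^V$ is a discrete $p$-torus. Indeed $\partial$ kills all $V$-fixed elements, so $Z$ is a sum of $|V|$ copies of $M$.
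\item $H^1(V,T)\cong\wh H^{-1}(V,M)\cong\ZZ/p^3$, since the two middle terms are induced modules and have trivial Tate cohomology.
\end{itemize}
We now write $T$ multiplicatively. A $1$-cocycle on $V$ with values in $Z$ is a homomorphism, so its $p$-th power is trivial.

Let $S=T\rtimes V$, and let $\cG$ be the $p$-local compact group of $S$ itself: the morphisms of $\cF$ are conjugations in $S$, and $\cL(P,P')=N_S(P,P')$. Then $\cG$ is weakly connected and $\Ad(\cG)=\Ad(S)$. The subgroup $Q=C_S(V)=Z\times V$ is centric, and $Q_0=Z$ is central in $S$. Let $\cR$ be the conjugacy class of $Q$, and write each $P\in\cR$ as $t_PQt_P^{-1}$ with $t_P\in T$.

Define $\psi\in\Ad(S)$ by $\psi(tv)=t^{1+p}v$. We claim that $\psi$ is special relative to $\cR$, with $\tau_P=t_P^p$. As $\psi(Q)=Q$, we have $\psi(P)=\tau_PP\tau_P^{-1}$. If $t\in N_T(Q)$, then the cocycle $v\mapsto t\cdot v(t)^{-1}$ takes values in $Q\cap T=Z$, and hence $t^p\in Z$. So $\psi(n)\in Zn$ for all $n\in N_S(Q)=N_T(Q)V$. Any $g\in N_S(P,P')$ equals $t_{P'}\,n\,t_P^{-1}$ for such an $n$, and therefore $\psi(g)\in\tau_{P'}\,Z\,g\,\tau_P^{-1}$. Since $Z=P'_0$, this proves the claim.

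Choose a cocycle $h\colon V\to T$ whose class has order $p^3$, and define $\theta\in\Ad(S)$ by $\theta(tv)=t\,h(v)\,v$. Then $\psi\theta\psi^{-1}\theta^{-1}=\theta^p$. If $\SpAd(\cG;\cR)$ were normal, then $\theta^p$ would be special, and so $\theta^p(Q)=\tau Q\tau^{-1}$ for some $\tau\in T$. This means that $h(v)^p\in Z\cdot\tau\,v(\tau)^{-1}$ for all $v\in V$. Thus $h^p$ would be cohomologous to a cocycle with values in $Z$, and the class of $h$ would have order at most $p^2$, a contradiction.
\end{proof}

\end{document}
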